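\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{constr}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Semi-invariants of mixed representations of quivers via leading monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lopatin and Zubkov showed that, over any infinite field, the
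semi-invariants of mixed representations of a quiver are spanned by
partial linearizations of their function $\DP$ on block matrices. An
elementary proof of this theorem is given. The leading monomial of a
semi-invariant satisfies certain linear inequalities, and every monomial
satisfying them leads one of the generators, with coefficient $\pm1$.
No representation theory is used. For zigzag-quivers the argument also
selects a basis from the spanning set.
\end{abstract}

\section{Introduction}

A representation of a quiver is a collection of matrices, one for each
arrow. The polynomials in their entries that survive all unimodular
changes of bases at the vertices are called {\it semi-invariants}. In a
{\it mixed} representation, a notion due to Zubkov~\cite{Zu}, one vertex
may carry the dual of the space at another. An arrow can then stand for
a bilinear form as well as for a linear mapping.

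For ordinary representations, semi-invariants are spanned by
determinants of block matrices. This was proved by Derksen and
Weyman~\cite{DW}, by Domokos and Zubkov~\cite{DZ}, and, in characteristic
zero, by Schofield and Van den Bergh~\cite{SV}. The mixed case was settled
by Lopatin and Zubkov~\cite{LZ}, who replaced the determinant by a function
$\DP$ of three matrices. Lopatin~\cite{L2} later deduced from their
theorem generators for the invariants of quivers under products of
classical groups.

The proof in~\cite{LZ} belongs to the line of work begun by
Donkin~\cite{Do}. Frobenius reciprocity and modules with good filtration
reduce the problem to zigzag-quivers. Two results of~\cite{DZ} then lift
semi-invariants to tensor products of exterior powers and describe the
invariants there. Finally, a computation with double cosets of Young
subgroups expresses the resulting polynomials through $\DP$ over the
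rationals, and the outcome is transferred to positive characteristic.

The present paper proves the same theorem, in the same generality,
without any of these steps. Apart from matrix algebra, the only facts
taken for granted are the expansion of the pfaffian and its behaviour
under congruence. The proof consists of two statements about an explicit
set of {\it standard} monomials. The leading monomial of a semi-invariant
is standard (Proposition~\ref{prop_lead}), and each standard monomial is,
up to sign, the leading term of a generator (Proposition~\ref{prop_attain}).

The closest earlier work is that of Heuberger and Kalashnikov~\cite{HK}.
For the Kronecker quiver over $\mathbb C$ they proved statements of exactly
these two kinds, in the language of semistandard linked tableaux
(Propositions~5.2 and~5.5 of~\cite{HK}). Kalashnikov~\cite{Ka} rewrote the
tableau condition as inequalities, which have the form
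of~\eqref{eq_standard} below. What is added here is the treatment of
pfaffians, where one group acts on both rows and columns, together with
direct proofs that control the leading coefficient and so work in every
characteristic. Coefficients of block determinants were also separated by
leading monomials by Howe, Tan and Willenbring~\cite{HTW}. The matchings
we use are akin to Zelevinsky's pictures~\cite{Ze}. Dent and
Tange~\cite{DT} combined pictures with filtrations of Schur modules to
obtain characteristic-free bases of highest weight vectors on tuples of
matrices. None of these results is used in the proofs.

Section~\ref{sec_prelim} fixes the notation, and in
Section~\ref{sec_DP} the function $\DP$ is identified with a part of one
pfaffian.

In Section~\ref{sec_red} an arbitrary quiver is reduced to a
zigzag-quiver by means of adjugate matrices (Theorem~\ref{theo_red}).

The main theorem (Theorem~\ref{theo_main}) is formulated in
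Section~\ref{sec_result} and proved in Section~\ref{sec_proof}.
Section~\ref{sec_example} works out the case of one bilinear form.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notations}

Throughout, $\K$ is an infinite field of any characteristic. We put
$[1,n]=\{1,\ldots,n\}$ and compare tuples of integers lexicographically.
The identity matrix is $E$, and $E_{ij}$ is a matrix unit. For an
invertible matrix $g$ we write $g^1=g$ and $g^{\ast}=(g^{-1})^T$.

\subsection{Mixed representations and their semi-invariants}

Let $\Q$ be a finite quiver. An arrow $e$ has head $e'$ and tail $e''$.
Each vertex $u$ is given a dimension $n_u\geq1$ and a mark
$\alpha_u\in\{1,\ast\}$. We are also given an involution $\phi$ of the
vertices that preserves dimensions. Its fixed vertices are marked $1$,
and two vertices that it interchanges have different marks.

Let $X_e$ be the generic $n_{e'}\times n_{e''}$ matrix. A
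{\it semi-invariant of mixed representations} of $\Q$ is a polynomial over
$\K$ in the entries of all $X_e$ that is fixed by the substitutions
\begin{equation}\label{eq_mixed}
X_e\to g_{e'}^{\alpha_{e'}}\,X_e\,(g_{e''}^{\alpha_{e''}})^{-1},
\qquad\text{where } g_u=g_{\phi(u)}\in SL(n_u).
\end{equation}
A polynomial has {\it multidegree} $\un d=(d_e)$ if it is homogeneous of
degree $d_e$ in $X_e$ for each $e$. The substitutions preserve
multidegrees, so each multidegree can be treated separately.

\section{The pfaffian and the function $\DP$}\label{sec_DP}

For a $2N\times2N$ matrix $C=(c_{ij})$ over a commutative ring put
$\PP(C)=\pf(C-C^T)$. The two standard properties of the pfaffian read
\begin{equation}\label{eq_pf}
\PP(C)=\sum\sgn(\pi)\prod_{k=1}^Nc_{\pi(2k-1),\pi(2k)},\qquad
\PP(gCg^T)=\det(g)\,\PP(C).
\end{equation}
The sum has one term for each splitting of $[1,2N]$ into ordered pairs,
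and $\pi$ is any permutation that lists these pairs one after another.

\begin{defin}[\cite{LZ}]\label{def_DP}
Let $X,Y,Z$ be matrices of sizes $(t+2r)\times(t+2s)$,
$(t+2r)\times(t+2r)$ and $(t+2s)\times(t+2s)$. Then $\DP_{r,s}(X,Y,Z)$ is
$$
\sum\sgn(\sigma)\sgn(\tau)\prod_{i=1}^tx_{\sigma(i),\tau(i)}
\prod_{j=1}^ry_{\sigma(t+j),\sigma(t+r+j)}
\prod_{k=1}^sz_{\tau(t+k),\tau(t+s+k)}.
$$
Here $(\sigma,\tau)$ runs over $\Sym_{t+2r}\times\Sym_{t+2s}$ modulo the
subgroup $\Sym_t\times\Sym_r\times\Sym_s$ that reorders the factors within
each of the three products. For $t=r=s=0$ we take the value $1$, so that
the constants are included.
\end{defin}

\begin{lemma}\label{lemma_DP}
Up to a sign depending only on $t,r,s$, the polynomial $\DP_{r,s}(X,Y,Z)$
is the part of
$\PP\left(\begin{smallmatrix}Y&X\\0&Z\end{smallmatrix}\right)$
that has degrees $t,r,s$ in $X,Y,Z$, respectively.
\end{lemma}
\begin{proof}
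The cosets in Definition~\ref{def_DP} correspond bijectively to the
splittings in~\eqref{eq_pf} that use $t$ entries of $X$, $r$ entries of $Y$
and $s$ entries of $Z$. If $\pi_0$ lists the pairs belonging to the
identity, then $(\sigma\times\tau)\pi_0$ lists those belonging to
$(\sigma,\tau)$. So all signs differ by the same factor $\sgn(\pi_0)$.
\end{proof}

\section{Reduction to zigzag-quivers}\label{sec_red}

\begin{defin}[\cite{LZ}]
We call $\Q$ a {\it zigzag-quiver} if its vertices are divided into sources
and sinks, each $\phi$-orbit consists of one source and one sink, and no
arrow has both ends marked $\ast$.
\end{defin}

It is convenient to contract each $\phi$-orbit of a zigzag-quiver to one
vertex. This vertex is of the {\it first kind} if its sink is marked $1$,
and of the {\it second kind} otherwise. At the vertices of the second kind
rename $g^{\ast}$ as $g$. Then~\eqref{eq_mixed} takes the uniform shape
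\begin{equation}\label{eq_action}
X_e\to g_{e'}X_e\,g_{e''}^T,\qquad g_v\in SL(n_v),
\end{equation}
with independent $g_v$. The contracted quiver may have loops. The only
restriction on it is that no arrow has its head of the second kind and
its tail of the first kind. From now on zigzag-quivers are always taken in
contracted form.

\begin{constr}
Let $\Q$ be arbitrary. If $u$ and $v$ are the $\phi$-orbits of $e'$ and
$e''$, then~\eqref{eq_mixed} can be written as
$X_e\to g_u^{\epsilon}X_e(g_v^{\delta})^T$, where $\epsilon=\alpha_{e'}$ and
$\delta$ is the mark opposite to $\alpha_{e''}$. For each orbit $u$ take a
vertex $u^1$ of the first kind and a vertex $u^{\ast}$ of the second kind,
both of dimension $n_u$. Give $e$ the head $u^{\epsilon}$ and the tail
$v^{\delta}$. For each $u$ add an arrow with head $u^1$, tail $u^{\ast}$ and
generic matrix $W_u$. Let the group act by~\eqref{eq_action}.

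If $(\epsilon,\delta)=(\ast,1)$, we may reverse $e$ and transpose its
matrix, which only renames variables. The result is the zigzag-quiver
$\Q^{(2)}$ of~\cite[Section~4]{LZ}.
\end{constr}

The proof of the next theorem uses a device familiar from the invariant
theory of matrices (see, e.g.,~\cite[Corollary~2.17]{DM}).

\begin{theo}\label{theo_red}
The substitution $W_u\to E$ maps the semi-invariants of $\Q^{(2)}$ onto the
semi-invariants of $\Q$.
\end{theo}
\begin{proof}
We leave the matrices $X_e$ untransposed. Let $g_u$ and $h_u$ act at $u^1$
and $u^{\ast}$, so that $W_u\to g_uW_uh_u^T$. The subgroup given by
$h_u=g_u^{\ast}$ fixes $W_u=E$ and acts on the $X_e$ by~\eqref{eq_mixed}.
Hence semi-invariants go to semi-invariants.

Conversely, put $U_{u,1}=E$ and $U_{u,\ast}=\adj(W_u)^T$, where $\adj$ is the
adjugate. The latter matrix transforms as
$U_{u,\ast}\to g_u^{\ast}U_{u,\ast}h_u^{-1}$. Therefore
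$\widehat X_e=U_{u,\epsilon}X_eU_{v,\delta}^T$ transforms as
$\widehat X_e\to g_u^{\epsilon}\widehat X_e(g_v^{\delta})^T$. If $f(X)$ is a
semi-invariant of $\Q$, then $f(\widehat X)$ is a semi-invariant of
$\Q^{(2)}$, and $W_u\to E$ takes it to $f(X)$.
\end{proof}

\section{Semi-invariants of zigzag-quivers}\label{sec_result}

\subsection{Notations}

Fix a zigzag-quiver. Number its arrows, and number its vertices starting
with those of the first kind. The arrows fall into three families: those
joining vertices of different kinds, those with both ends of the first
kind, and those with both ends of the second kind. Given a multidegree
$\un d$, let $t,r,s$ be the sums of $d_e$ over these families. In~\cite{LZ}
the vector $\un d$ is accordingly written as a triplet
$(\un t,\un r,\un s)$.

\subsection{Formulation of the theorem}

\begin{defin}\label{def_adm}
(i) A multidegree $\un d$ is {\it admissible} if for every vertex $v$ there
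is an integer $p_v$ such that
$$\sum_{e'=v}d_e+\sum_{e''=v}d_e=n_vp_v.$$

(ii) For an admissible $\un d$ take $d_e$ copies of each arrow $e$. Every
copy has two {\it ends}, its head and its tail. Divide the ends at each
vertex $v$ into $p_v$ numbered {\it components}, each with $n_v$ elements.
Let $A$ and $B$ be the lists of components at the vertices of the first and
of the second kind. Such a pair $(A,B)$ is called {\it admissible}.

(iii) A {\it type} is a triple $\theta=(e,I,J)$, where $I$ is a component at
$e'$ and $J$ is a component at $e''$. We denote by $\kappa_\theta$ the number
of copies of $e$ with head in $I$ and tail in $J$.
\end{defin}

\begin{constr}\label{constr_C}
Consider square block matrices having one block row and one block column
of size $n_v$ for each component at $v$. For $\theta=(e,I,J)$ let $[X]_\theta$
have the block $X_e$ in position $(I,J)$ and zeros elsewhere. With new
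variables $w_\theta$ put
$$
C=\sum_\theta w_\theta[X]_\theta=\begin{pmatrix}Y&X\\0&Z\end{pmatrix},
$$
where $Y$ has size $t+2r$ and $Z$ has size $t+2s$. The matrix $C$ depends
only on the numbers $p_v$. Define $\DP^{A,B}$ as the coefficient of
$\prod w_\theta^{\kappa_\theta}$ in $\DP_{r,s}(X,Y,Z)$.
\end{constr}

These are the polynomials $\DP^{A,B}_{\un t,\un r,\un s}$ of~\cite{LZ}.
There the ends are numbered by $[1,t+2r]$ and $[1,t+2s]$, as the indices
are in Definition~\ref{def_DP}, and the non-zero $\kappa_\theta$ are recorded
in multipartitions $\un\gamma_{max}$, $\un\delta_{max}$, $\un\la_{max}$. That
notation asks for copies of equal type to be numbered consecutively, larger
groups first. This can always be arranged by renumbering the copies of each
arrow, which does not change the $\kappa_\theta$.

\begin{theo}[Lopatin--Zubkov]\label{theo_main}
Non-zero semi-invariants of a zigzag-quiver occur only in admissible
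multidegrees. The semi-invariants of an admissible multidegree are exactly
the $\K$-linear combinations of the polynomials $\DP^{A,B}$, where $(A,B)$
runs over the admissible pairs.
\end{theo}

Together with Theorem~\ref{theo_red} this describes the semi-invariants of
mixed representations of every quiver.

\section{Proof of Theorem~\ref{theo_main}}\label{sec_proof}

\begin{lemma}\label{lemma_inv}
The polynomial $\DP^{A,B}$ is, up to sign, the coefficient of
$\prod w_\theta^{\kappa_\theta}$ in $\PP(C)$. It has multidegree $\un d$, and
for $g_v\in GL(n_v)$ the substitution~\eqref{eq_action} multiplies it by
$\prod\det(g_v)^{p_v}$. In particular, it is a semi-invariant.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lemma_DP}, and the multidegree is
clear. The substitution takes $C$ to $gCg^T$, where $g$ is block diagonal
with $p_v$ blocks equal to $g_v$. Now apply~\eqref{eq_pf}.
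\end{proof}

We expand $\PP(C)$ pictorially, much as in Lopatin's tableaux with
substitution~\cite{L1,L2}. Arrange the indices of $C$ as the cells of
rectangles $D_v$ with $n_v$ rows and $p_v$ columns. Each block at $v$ is one
column of $D_v$, read downwards. A {\it link} consists of an arrow $e$, a
{\it head} cell in $D_{e'}$ and a different {\it tail} cell in $D_{e''}$. The
rows of the two cells select an entry of $X_e$, and their columns select a
type $\theta$. A {\it matching} is a set $L$ of links that uses every cell
exactly once. Let $x^L$ and $w^L$ be the products of the selected entries
and of the selected variables $w_\theta$. Then~\eqref{eq_pf} says that
$\PP(C)=\sum_L\pm x^Lw^L$.

Let $x^L$ have multidegree $\un d$. Taking the links of $L$ as the copies of
arrows and the columns as components, we obtain an admissible pair $(A,B)$.
By Lemma~\ref{lemma_inv},
\begin{equation}\label{eq_PL}
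\pm\DP^{A,B}=\PP_L:=\sum_{M:\;w^M=w^L}\pm x^M,
\end{equation}
where $M$ runs over matchings.

\medskip
\noindent{\bf Convention.} {\it From here on, the columns of $X_e$ are
numbered from right to left}: $x^e_{ij}$ is the entry in the $i$-th row from
the top and the $j$-th column from the right. Correspondingly, a head is
located by its row $i$ from the top and its column $a$ from the left, and a
tail by its row $j$ {\it from the bottom} and its column $b$ {\it from the
right}. The link $(e;i,a;j,b)$ selects the variable $x^e_{ij}$, and its type
amounts to the triple $(e,a,b)$.
\medskip

For a monomial $m=\prod(x^e_{ij})^{m^e_{ij}}$ define the total and the partial
sums
\begin{align*}
\la_{v,i}&=\sum_{c'=v}\sum_km^c_{ik},&
\la^e(i,j)&=\sum_{c'=e',\ (c,k)\leq(e,j)}m^c_{ik},\\
\mu_{v,j}&=\sum_{c''=v}\sum_km^c_{kj},&
\mu^e(i,j)&=\sum_{c''=e'',\ (c,k)\leq(e,i)}m^c_{kj}.
\end{align*}
Here $c$ runs over arrows, and only existing variables contribute. Thus
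$\la^e(i,j)$ is defined for all $j\geq0$ and weakly increases with $j$, and
$\mu^e(i,j)$ is defined for all $i\geq0$ and weakly increases with $i$.

\begin{defin}
A monomial $m$ is {\it balanced} if for each $v$ the number
$\la_{v,i}+\mu_{v,n_v+1-i}$ does not depend on $i\in[1,n_v]$. It is
{\it standard} if, in addition,
\begin{equation}\label{eq_standard}
\begin{aligned}
\la^e(i+1,j)&\leq\la^e(i,j-1)&&(1\leq i<n_{e'},\ j\geq1),\\
\mu^e(i,j+1)&\leq\mu^e(i-1,j)&&(1\leq j<n_{e''},\ i\geq1)
\end{aligned}
\end{equation}
for all arrows $e$.
\end{defin}

By monotonicity it suffices to check the first line for $j\leq n_{e''}$ and
the second for $i\leq n_{e'}$. For a standard monomial, the last arrow with
head $v$ and a large $j$ give $\la_{v,1}\geq\la_{v,2}\geq\cdots$. For a
balanced monomial, summation over $i$ shows that its multidegree is
admissible and that $\la_{v,i}+\mu_{v,n_v+1-i}=p_v$.

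Put $\hgt'(m)=\sum i\,m^e_{ij}$ and $\hgt''(m)=\sum j\,m^e_{ij}$. If $m$ is
balanced, then
$$
\hgt'(m)-\hgt''(m)=\sum_v\,(n_v+1)\Bigl(\frac{n_vp_v}{2}-\sum_{e''=v}d_e\Bigr),
$$
an integer that depends only on the multidegree.

We order the monomials of one multidegree as follows. Write $m\succ\tilde m$
if $\hgt'(m)<\hgt'(\tilde m)$, or if $\hgt'(m)=\hgt'(\tilde m)$ and
$m^e_{ij}>\tilde m^e_{ij}$ for the {\it last} triple $(e,i,j)$ at which the
exponents differ. The {\it leading} monomial of a polynomial is its greatest
monomial in this total order.

\begin{lemma}\label{lemma_binary}
Let $F\neq0$ be a polynomial in $y_1,z_1,\ldots,y_q,z_q$ that is homogeneous
in each pair $y_k,z_k$ and homogeneous in $z=(z_1,\ldots,z_q)$. Suppose that
$F(y,z+\xi y)=F(y,z)$ for all $\xi\in\K$. Let $\prod y_k^{a_k}z_k^{b_k}$ be the
monomial of $F$ with the greatest $(b_q,\ldots,b_1)$. Then for each $k$
$$b_1+\cdots+b_k\leq a_1+\cdots+a_{k-1}.$$
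\end{lemma}
\begin{proof}
As $\K$ is infinite, we may treat $\xi$ as an indeterminate. Let $H$ be the
coefficient of $\prod_{l>k}y_l^{a_l}z_l^{b_l}$ in $F$, a polynomial in the
first $k$ pairs. The substitution $z\to z+\xi y$ can only lower the exponents
of the $z_l$, and $(b_q,\ldots,b_{k+1})$ is the greatest tuple that occurs.
Comparing coefficients, we see that $H$ is invariant under this substitution.

By the choice of $b_k$, the polynomial $H$ is divisible by $y_k^{a_k}$. The
quotient $G\neq0$ is again invariant. It is homogeneous of degree
$a=a_1+\cdots+a_{k-1}$ in $y$ and of degree $b=b_1+\cdots+b_k$ in $z$. Use the
invariance, with parameter $-\xi^{-1}$, at the point $(y+\xi z,z)$:
$$
G(y+\xi z,\,z)=G(y+\xi z,\,-\xi^{-1}y)=\xi^{a-b}\,G(z+\xi^{-1}y,\,-y).
$$
On the left, $\xi^0$ has the non-zero coefficient $G(y,z)$. On the right, no
power of $\xi$ exceeds $\xi^{a-b}$. Hence $a\geq b$.
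\end{proof}

\begin{prop}\label{prop_lead}
Let $f\neq0$ be a semi-invariant of multidegree $\un d$. Then its leading
monomial $m$ is standard.
\end{prop}
\begin{proof}
Fix $v$ and $i<n_v$, and put $j=n_v-i$. In~\eqref{eq_action} take $g_u=E$ for
all $u\neq v$.

First let $g_v$ be diagonal, with $\xi,\xi^{-1}$ in places $i,i+1$ and $1$
elsewhere. It multiplies a monomial by $\xi$ to the power
$(\la_{v,i}+\mu_{v,j+1})-(\la_{v,i+1}+\mu_{v,j})$. So all monomials of $f$ are
balanced. Consequently the sum $f_0$ of the terms of $f$ with least $\hgt'$ is
also the sum of the terms with least $\hgt''$. It contains $m$.

Next let $g_v=E+\xi E_{i+1,i}$. It acts as the composite of the row operation
and the column operation
$$
x^c_{i+1,k}\to x^c_{i+1,k}+\xi x^c_{ik}\quad(c'=v),\qquad
x^c_{kj}\to x^c_{kj}+\xi x^c_{k,j+1}\quad(c''=v).
$$
The row operation preserves $\hgt''$, while the column operation only adds
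terms of larger $\hgt''$. Comparing the terms of least $\hgt''$, we find that
$f_0$ is invariant under the row operation alone.

Consider the pairs $(y,z)=(x^c_{ik},x^c_{i+1,k})$ with $c'=v$, ordered by
$(c,k)$. Keep those terms of $f_0$ that agree with $m$ in the degree of each
pair and in the exponents of all other variables. Set the other variables
equal to $1$ and call the result $F$. The row operation preserves the data
just fixed, so $F$ is invariant. It is homogeneous in $z$ because $\hgt'$ is
constant on $f_0$. In each pair $z$ comes later than $y$ and determines its
exponent. Hence $m$ gives the monomial of $F$ singled out in
Lemma~\ref{lemma_binary}, and that lemma yields the first line
of~\eqref{eq_standard}.

For the second line let $g_v=E+\xi E_{i,i+1}$. Its row operation only adds
terms of larger $\hgt'$, so $f_0$ is invariant under its column operation
$x^c_{k,j+1}\to x^c_{k,j+1}+\xi x^c_{kj}$. Repeat the preceding paragraph for
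the pairs $(x^c_{kj},x^c_{k,j+1})$ with $c''=v$, using $\hgt''$ in place of
$\hgt'$.
\end{proof}

\begin{constr}\label{constr_L}
Let $m$ be standard. For each triple $(e,i,j)$ consider the two intervals
$$
\la^e(i,j-1)<a\leq\la^e(i,j),\qquad \mu^e(i-1,j)<b\leq\mu^e(i,j).
$$
Both contain $m^e_{ij}$ integers. Pair these integers {\it in opposite
orders}, that is, by the rule
\begin{equation}\label{eq_sum}
a+b=\la^e(i,j)+\mu^e(i-1,j)+1,
\end{equation}
and take the links $(e;i,a;j,b)$. Denote the set of all these links by $L(m)$.

In the $i$-th row from the top of $D_v$, the heads fill the first $\la_{v,i}$
cells and the tails fill the last $\mu_{v,n_v+1-i}=p_v-\la_{v,i}$ cells. So
$L(m)$ is a matching, and $x^{L(m)}=m$. Since $\la_{v,1}\geq\la_{v,2}\geq\cdots$,
the heads occupy the top cells of every column.
\end{constr}

\begin{prop}\label{prop_attain}
If $m$ is standard, then the leading term of $\PP_{L(m)}$ is $\pm m$.
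\end{prop}
\begin{proof}
Put $L=L(m)$, and let $M$ be a matching with $w^M=w^L$ and $x^M\succeq m$.
By~\eqref{eq_PL} it is enough to prove that $M=L$.

The two matchings have the same types, with multiplicities, and hence the same
number of heads in each column. Now $\hgt'$ is the sum of the row numbers of
the heads, and in $L$ the heads are at the top. Thus $x^M\succeq m$ forces
$\hgt'(x^M)=\hgt'(m)$, and $M$ has the same head cells and the same tail cells
as $L$.

Assume $M\neq L$. Let $(e,i,j)$ be the last triple for which the sets of links
selecting $x^e_{ij}$ in $L$ and in $M$ differ. Let $\nu=m^e_{ij}$ and $\rho$ be
the sizes of these two sets. Then $\rho\geq\nu$ because $x^M\succeq m$, and
$\rho>0$ because the sets differ. Put $\bar a=\la^e(i,j)$ and
$\bar b=\mu^e(i,j)$.

Take any link $(e;i,a;j,b)$ of $M$. The head cells beyond $\bar a$ in its
head's row, and the tail cells beyond $\bar b$ in its tail's row, are occupied
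by links of later triples. Those links are common to $L$ and $M$, so
\begin{equation}\label{eq_upper}
a\leq\bar a,\qquad b\leq\bar b.
\end{equation}
After the links of later triples are deleted, $L$ and $M$ still have the same
types. Hence $L$ contains a link $(e;i_0,a;j_0,b)$ with $(i_0,j_0)\leq(i,j)$;
in particular, $i_0\leq i$. We apply~\eqref{eq_standard} repeatedly. If
$i-i_0>j-j_0$, then
$$a>\la^e(i_0,j_0-1)\geq\la^e(i,\,j_0-1+i-i_0)\geq\bar a.$$
If $j-j_0>i-i_0$, then
$$b>\mu^e(i_0-1,j_0)\geq\mu^e(i_0-1+j-j_0,\,j)\geq\bar b.$$
Both contradict~\eqref{eq_upper}. Therefore $i-i_0=j-j_0\geq0$,
and~\eqref{eq_sum} and~\eqref{eq_standard} give
$$
a+b=\la^e(i_0,j_0)+\mu^e(i_0-1,j_0)+1\geq\la^e(i,j)+\mu^e(i-1,j)+1.
$$
Since $\mu^e(i-1,j)=\bar b-\nu$, this means that
\begin{equation}\label{eq_key}
(\bar a-a)+(\bar b-b)\leq\nu-1.
\end{equation}

Add up~\eqref{eq_key} over the $\rho$ links of $M$ that select $x^e_{ij}$. The
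numbers $\bar a-a$ are distinct and non-negative, and so are the numbers
$\bar b-b$. Hence $\rho(\rho-1)\leq\rho(\nu-1)$. As $\rho\geq\nu$ and $\rho>0$,
we have $\rho=\nu$ and equality at every step. So $\bar a-a$ runs over
$0,\ldots,\nu-1$, and~\eqref{eq_sum} holds for each of these links. They are
therefore exactly the links of $L$ that select $x^e_{ij}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Each $\DP^{A,B}$ is a semi-invariant by Lemma~\ref{lemma_inv}. Let $f\neq0$ be
a semi-invariant of multidegree $\un d$. Its leading monomial $m$ is standard
by Proposition~\ref{prop_lead}, so $\un d$ is admissible. By
Proposition~\ref{prop_attain}, subtracting a multiple of
$\PP_{L(m)}=\pm\DP^{A,B}$ leaves either zero or a semi-invariant with a smaller
leading monomial. There are finitely many monomials of multidegree $\un d$, so
after finitely many such steps we reach zero.
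\end{proof}

The polynomials used in this proof have distinct leading monomials, which
gives the following refinement.

\begin{cor}\label{cor_basis}
The polynomials $\PP_{L(m)}$, where $m$ runs over the standard monomials, form
a basis of the algebra of semi-invariants of a zigzag-quiver. They have
integer coefficients that do not depend on $\K$.
\end{cor}

\begin{remark}
The description of relative invariants in~\cite{LZ} follows as well. Suppose
that~\eqref{eq_action} multiplies $f$ by $\prod\det(g_v)^{k_v}$ for all
$g_v\in GL(n_v)$. Then $f$ is a semi-invariant. By Theorem~\ref{theo_main} and
Lemma~\ref{lemma_inv}, it is a linear combination of those $\DP^{A,B}$ for
which $p_v=k_v$ at every vertex.
\end{remark}

\section{An example}\label{sec_example}

Take one vertex of dimension $n$ with one loop, so that $SL(n)$ acts on a
single bilinear form by $X\to gXg^T$. We omit the arrow from the notation.

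Iterating~\eqref{eq_standard} gives $\la(i,i-1)\leq\la(1,0)=0$ and likewise
$\mu(j-1,j)=0$. Thus a standard monomial has the form $\prod x_{ii}^{c_i}$; by
our convention, it involves only the antidiagonal of $X$. The remaining
conditions say that $c_1\geq\cdots\geq c_n\geq0$ and that $c_i+c_{n+1-i}$ does
not depend on $i$. Such a vector is determined by $c_n$ and the differences
$c_k-c_{k+1}$ for $k\leq n/2$, which are arbitrary non-negative integers. So
these vectors form a free commutative monoid. With exponents denoting
repetition, its generators are
$$
(2^k,1^{n-2k},0^k)\quad(0\leq k<n/2),\qquad\text{and}\quad
(1^{n/2},0^{n/2})\quad\text{if $n$ is even}.
$$
The order $\succ$ is compatible with multiplication. By
Corollary~\ref{cor_basis}, the invariants therefore form a polynomial algebra
on the corresponding $\PP_{L(m)}$, in every characteristic. It has
$\lceil n/2\rceil$ generators of degree $n$ and, for even $n$, one more of
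degree $n/2$.

For $n=2$, the monomial $x_{11}$ gives one link inside a single column, and
$\PP_{L(m)}=\pm\pf(X-X^T)$. The monomial $x_{11}x_{22}$ gives two links with
heads in the left column and tails in the right column, and
$\PP_{L(m)}=\pm\det(X)$.

\begin{thebibliography}{99}

\bibitem{DT} A.~Dent, R.~Tange, {\it Bases for spaces of highest weight vectors
in arbitrary characteristic}, arXiv:1610.06948.

\bibitem{DM} H.~Derksen, V.~Makam, {\it Algorithms for orbit closure separation
for invariants and semi-invariants of matrices}, arXiv:1801.02043.

\bibitem{DW} H.~Derksen, J.~Weyman, {\it Semi-invariants of quivers and
saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc.
{\bf 13} (2000), 467--479.

\bibitem{DZ} M.~Domokos, A.~N.~Zubkov, {\it Semi-invariants of quivers as
determinants}, Transform. Groups {\bf 6} (2001), 9--24.

\bibitem{Do} S.~Donkin, {\it Invariants of several matrices}, Invent. Math.
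{\bf 110} (1992), 389--401.

\bibitem{HK} L.~Heuberger, E.~Kalashnikov, {\it Quiver semi-invariants and SAGBI
bases}, arXiv:2312.17224.

\bibitem{HTW} R.~Howe, E.-C.~Tan, J.~Willenbring, {\it A basis for the $GL_n$
tensor product algebra}, arXiv:math/0407468.

\bibitem{Ka} E.~Kalashnikov, {\it A toric degeneration of Kronecker moduli
spaces}, arXiv:2410.19961.

\bibitem{L1} A.~A.~Lopatin, {\it On block partial linearizations of the
pfaffian}, arXiv:math/0608747.

\bibitem{L2} A.~A.~Lopatin, {\it Invariants of quivers under the action of
classical groups}, arXiv:math/0608750.

\bibitem{LZ} A.~A.~Lopatin, A.~N.~Zubkov, {\it Semi-invariants of mixed
representations of quivers}, Transform. Groups {\bf 12} (2007), 341--369;
arXiv:math/0512651.

\bibitem{SV} A.~Schofield, M.~Van den Bergh, {\it Semi-invariants of quivers for
arbitrary dimension vectors}, Indag. Math. {\bf 12} (2001), 125--138.

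\bibitem{Ze} A.~V.~Zelevinsky, {\it A generalization of the
Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence},
J. Algebra {\bf 69} (1981), 82--94.

\bibitem{Zu} A.~N.~Zubkov, {\it Invariants of mixed representations of
quivers~I}, J. Algebra Appl. {\bf 4} (2005), 245--285.

\end{thebibliography}

\end{document}
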